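# Herd Protection, Casual Contacts, and the Effective Sample Size of an Epidemic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that one epidemic has been observed on one network of $n$ people, and that we want to know what would have happened under another vaccination policy. In a pairwise transmission model, we give confidence intervals for overall, contagion and infectiousness effects that are valid on every network and at every level of transmissibility, including the epidemic threshold. They hold simultaneously for all policies, individuals and days. Let $k$ and $K$ be the expected numbers of randomly placed importations and casual contacts. We prove that a large, informative outbreak permits uniformly consistent estimation if and only if $k+K\to\infty$. When each person makes casual contacts at a fixed positive rate, the minimax effective sample size is of order $k+n^{1/3}$. For final attack rates under symmetric transmission it rises to $n$, up to logarithms. The main tool is a network-free inequality: in the presence of casual contacts, no network has a narrower threshold window, in order of magnitude, than a homogeneously mixing population.

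## 1 Introduction

A vaccination program protects people whom it never reaches (Halloran and Struchiner, 1991). VanderWeele, Tchetgen Tchetgen and Halloran (2012) split this protection into a *contagion effect*, which works by preventing infection of the vaccinated, and an *infectiousness effect*, which works by making their infections less transmissible. Ogburn and VanderWeele (2017) carried the decomposition from independent households to a single network. They obtained tests by fitting generalized linear models (GLMs) to a small collection of well-separated pairs. They left two questions open: what is the effective sample size of a network, and how can all of its information be used?

We address these questions for the effects on which policy depends, those that include every chain of transmission. Estimating such an effect takes two steps. One first estimates the transmission hazards, and then runs the fitted model under the policy of interest. The first step is classical, and its error is at best of order $n^{-1/2}$.

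The difficulty is the second step. Near the epidemic threshold, which is where a program aiming at herd immunity operates, small errors in the hazards are greatly amplified. The classical network-free bound on the amplification is of order $n^{1/2}$. It exactly cancels the precision of the first step, and so does not even give consistency.

We show that this bound can be attained, and that casual contacts between unconnected people remove the obstruction. Ogburn and VanderWeele already allow such contacts in their assumptions. An arbitrarily slowly growing number of them in the whole population suffices for consistency. For outbreaks that are informative about the hazards, we obtain the following rates.

| Setting | Minimax error over all networks |
|---|---|
| $K$ bounded | $\asymp(1+k)^{-1/2}$ |
| $K$ a small fixed multiple of $n$ | $\asymp(k+n^{1/3})^{-1/2}$ |
| The same $K$, symmetric transmission, final attack rates | $O(n^{-1/2}\log^2 n)$ |

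Thus an epidemic with few importations determines herd effects to within $n^{-1/6}$, and in general no better. We place no restriction on degrees, clustering, the direction of ties or the reproduction number.

## 2 Social networks and herd protection

Inference about policy effects from one network has relied on limits to dependence. Ogburn et al. (2024) restrict its range and the growth of degrees, and Leung (2022) requires interference to decay with distance. Auto-g-computation (Tchetgen Tchetgen, Fulcher and Shpitser, 2021) allows long-range dependence, but the theory for it and its successors uses weak-dependence or high-temperature conditions (Bhattacharya and Sen, 2024; Liu, Zhang and Tchetgen Tchetgen, 2025). Bhadra and Schweinberger (2025) describe how unrestricted contagion undermines estimators of total effects. We know of no earlier guarantee for these effects that is uniform over networks and through the epidemic threshold.

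In the epidemic literature, estimation of hazards from infection times is well developed (Becker, 1989; Kenah, 2011), and we claim no novelty for that step. Casual contacts are a standard feature of network models (Ball and Neal, 2008). Sensitivity to errors in transmission parameters has been studied for seeding problems (He and Kempe, 2014) and for branching approximations (Boudreau et al., 2025). For homogeneous mixing, the threshold window is known to have width $n^{-1/3}$ (Martin-Löf, 1998).

Our proofs borrow from percolation theory. The square-root bound goes back to Moore and Shannon (1956). Its refinement by search algorithms is due to O'Donnell and Servedio (2007); see also Dewan and Muirhead (2023). Comparing two explorations of one cluster is the idea of Aizenman, Kesten and Newman (1987), developed further by Hutchcroft (2020). We combine these ideas with bidirectional search (Pohl, 1971).

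## 3 Vaccine effects in a single network

### 3.1 Notation and assumptions

Let $V=\{1,\dots,n\}$ be the population, and let node $0$ represent the outside world. A *contact* is a triple $e=(u,v,d)$ with $u\in V\cup\{0\}$, $v\in V$ and a lag of $d\in\{1,2,\dots\}$ days. It has hazard $\lambda_e\ge0$ and is *open* with probability $p_e=1-e^{-\lambda_e}$, independently of other contacts. Let $X_e$ indicate that $e$ is open.

If $u$ becomes a case on day $T_u$ and $(u,v,d)$ is open, then $v$ is a case by day $T_u+d$. We set $T_0=0$. Thus $T_v$ is the least total lag of an open path from $0$ to $v$, and is infinite if there is none. The array $\lambda$ encodes the network and each person's incubation and infectious periods. Contacts with $u=v$ are permitted and have no effect.

We assume that, for an integer $r\ge1$ and numbers $k,K\in[0,n]$,

$$
\sum_{d\le r}\lambda_{0vd}\ge\frac kn,\qquad \sum_{d\le r}\lambda_{uvd}\ge\frac K{n^2}\qquad\text{for all }u,v\in V. \tag{1}
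$$

The first inequality provides about $k$ randomly placed importations. The second gives each case about $K/n$ casual contacts within $r$ days. Everything else about $\lambda$ is arbitrary, and (1) is vacuous when $k=K=0$. Define

$$
n_{\rm eff}=\max\{1,\ k,\ K^{1/3}\}.
$$

### 3.2 Overall, contagion and infectiousness effects

Let $z,z'\in\{0,1\}^n$ be the vaccination statuses that govern susceptibility and infectiousness, respectively. Give each contact an independent standard exponential threshold. Under $(z,z')$, the contact $e=(u,v,d)$ is open if its threshold is below $\lambda_e(z_v,z'_u)$. This defines counterfactual times $T_i(z,z')$ and risks

$$
\mu_{it}(z,z')=P\{T_i(z,z')\le t\}.
$$

We write $t=\infty$ for the risk of ever being infected. The effect of allocation $z$ on individual $i$ decomposes as

$$
\mu_{it}(z,z)-\mu_{it}(0,0)=\{\mu_{it}(z,0)-\mu_{it}(0,0)\}+\{\mu_{it}(z,z)-\mu_{it}(z,0)\}.
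$$

Suppose that $z$ vaccinates one alter and $i$ is the ego. The alter's infection time does not depend on his own outgoing contacts. The two terms are therefore contagion and infectiousness effects, with that infection time as the mediator. For general $z$, averaging the left side over $i$ gives the overall effect.

By an *effect* we mean any difference of two weighted averages of the risks $\mu_{it}(z,z')$. This includes comparisons of randomized policies.

### 3.3 Previous methodology for bounding sensitivity

Define the *sensitivity* of a risk $\mu$ by

$$
S=\sum_e\lambda_e\,\frac{\partial\mu}{\partial\lambda_e}.
$$

All terms are nonnegative. Integrating along the segment from $\lambda$ to $\lambda'$ therefore gives

$$
|\lambda_e-\lambda'_e|\le\varepsilon\min(\lambda_e,\lambda'_e)\ \text{ for all }e
\quad\Longrightarrow\quad|\mu(\lambda)-\mu(\lambda')|\le\varepsilon\sup S, \tag{2}
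$$

where the supremum is over the segment. Assumption (1) holds on the segment if it holds at both ends. A bound in (2) that is uniform in $t$ extends to $t=\infty$.

A *search* reads the variables $X_e$ one at a time. It chooses the next variable, or stops, on the basis of those already read. Our first result is a version of the O'Donnell–Servedio inequality that charges only for open contacts and allows the search to stop early.

**Result 1.** Suppose that finitely many hazards are positive. Let $Y$ be a $\{0,1\}$-valued function of the $X_e$, and let $W$ be the number of open contacts read by a search.

(a) If the search determines $Y$, then $\left|\sum_e\lambda_e\,\partial E[Y]/\partial\lambda_e\right|\le\frac12\sqrt{E[W]}$.

(b) Suppose instead that $Y$ is increasing and that, whenever $Y=1$, some set of open contacts forces $Y=1$ and has at most $\nu$ unread members. Then the same sum is at most $\frac12\sqrt{E[W]}+\nu$.

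**Proof.** For $\lambda_e>0$, put $\xi_e=\lambda_e(X_e-p_e)/p_e$. Differentiating the product measure gives $\lambda_e\,\partial E[Y]/\partial\lambda_e=E[Y\xi_e]$. Since $\lambda\le2\sinh(\lambda/2)$,

$$
\operatorname{Var}(\xi_e)=\lambda_e^2(1-p_e)/p_e\le p_e.
$$

The sum $M$ of the $\xi_e$ over the contacts read is a stopped martingale. Hence $E[M]=0$ and $E[M^2]\le E[\sum_{e\text{ read}}p_e]=E[W]$. It follows that

$$
|E[YM]|=|E[(Y-\tfrac12)M]|\le\tfrac12\sqrt{E[W]}.
$$

Whether $e$ is read does not depend on $X_e$. Let $\nabla_eY$ be the change in $Y$ when $e$ is switched from closed to open. Then

$$
E[Y\xi_e;\ e\text{ unread}]=\lambda_e(1-p_e)\,E[\nabla_eY;\ e\text{ unread}].
$$

In case (a) this is zero. In case (b), since $\lambda_e(1-p_e)\le p_e$, it is at most the probability that $e$ is unread, open, and has $\nabla_eY=1$. Such a contact belongs to every set of open contacts that forces $Y=1$, so there are at most $\nu$ of them. ∎

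The *forward search* is Dijkstra's algorithm. Start with $F_0=\emptyset$. At step $m$, scan the contacts $(u,v,d)$ from $F_{m-1}\cup\{0\}$ to $V\setminus F_{m-1}$ in increasing order of $T_u+d$, breaking ties by a fixed rule. Stop at the first open contact and call its recipient $u_m$. If none is open, let $u_m$ be the remaining individual of least index. Put $F_m=F_{m-1}\cup\{u_m\}$ and $a_m=T_{u_m}$, which may be infinite.

Each step finds at most one open contact. Everyone outside $F_m$ has $T_v\ge a_m$, and the contacts read contain a shortest path to each member of $F_m$ with finite $T_v$.

After $n$ steps all infection times are known, so Result 1(a) gives $S\le\sqrt n/2$. The same bound applies to any event determined by the epidemic up to day $t$. Letting $t\to\infty$, the laws of $(T_v)_{v\in V}$ under $\lambda$ and $e^x\lambda$ satisfy

$$
d_{\rm TV}\le|x|\sqrt n/2. \tag{3}
$$

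## 4 Sensitivity in arbitrary networks

### 4.1 Forward and backward searches

Fix an individual $i$, and let $D_v$ be the least total lag of an open path from $v$ to $i$. The *backward search* is the same algorithm run from $i$ along reversed contacts within $V$. It lists $v_1=i,v_2,\dots$. Put $B_m=\{v_1,\dots,v_m\}$ and $b_m=D_{v_m}$.

Let $G_m$ be the event that no contact of lag at most $r$ from $F_m\cup\{0\}$ to $B_m$ is open. For two fixed sets of size $m$, a casual contact would be likely once $Km^2\gg n^2$. That calculation does not apply here, because $F_m$ and $B_m$ are themselves built from casual contacts. We instead count the contacts entering $B_m$ under two different orders of exploration.

**Result 2.** Under (1), for $1\le m\le n$,

$$
P(G_m)\le\min\left\{\exp\left(-\frac{km}n\right),\ \exp\left(-\frac{Km^3}{8n^3}\right)\right\}.
$$

**Proof.** The set $B_m$ is independent of the contacts leaving $0$. This gives the first bound.

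For the second, we prove a more general inequality. Let $0\le c_{uv}\le\sum_{d\le r}\lambda_{uvd}$ for $u,v\in V$, and write $c(F\times B)$ for the sum over $F\times B$. Suppose that $c(V\times\{v\})\le\Delta$ for every $v$, and that $c(F\times B)\ge\Phi>0$ whenever $|F|=|B|=m$. We claim that

$$
P(G_m)\le\exp\{-\Phi^2/(8\Delta m)\}. \tag{4}
$$

Represent each $X_e$ as the indicator that a Poisson variable of mean $\lambda_e$ is positive. By thinning, obtain counts $N_{uv}\sim\text{Poisson}(c_{uv})$ such that $N_{uv}\ge1$ implies an open contact from $u$ to $v$ of lag at most $r$. Call all the variables attached to an ordered pair its *bundle*. Different bundles are independent.

Write $F=F_m$ and $B=B_m$, and fix $y>0$. We use the fact that $E[(1+x)^Ne^{-xc}]=1$ when $N\sim\text{Poisson}(c)$ and $x>-1$.

First reveal all bundles from $V$ into $v_1$, then those into $v_2$, and so on. Each $v_j$ is determined before its incoming bundles are revealed. Successive conditioning gives $E[Z_1]=1$, where

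$$
Z_1=(1+y)^{-N(V\times B)}\exp\left\{\frac y{1+y}\,c(V\times B)\right\}.
$$

Now start again. Reveal all bundles leaving $0,u_1,\dots,u_m$, in that order. Then reveal the bundles from $V\setminus F$ into $v_1$, into $v_2$, and so on. Again each $v_j$ is determined by what has already been revealed, and its bundles from $V\setminus F$ are still unseen. Thus $E[Z_2]=1$, where

$$
Z_2=(1+y)^{N((V\setminus F)\times B)}\exp\{-y\,c((V\setminus F)\times B)\}.
$$

On $G_m$ the two counts agree, so

$$
Z_1Z_2=\exp\left\{y\,c(F\times B)-\frac{y^2}{1+y}\,c(V\times B)\right\}\ge\exp\{y\Phi-y^2\Delta m\}.
$$

The Cauchy–Schwarz inequality gives $E[\sqrt{Z_1Z_2}]\le1$. Taking $y=\Phi/(2\Delta m)$ proves (4). For $K>0$, the result follows with $c_{uv}=K/n^2$, $\Delta=K/n$ and $\Phi=Km^2/n^2$. ∎

### 4.2 A network-free bound

**Result 3.** Under (1), for every individual $i$ and every finite $t$, the sensitivity of $P(T_i\le t)$ satisfies

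$$
S\le\sqrt{n/n_{\rm eff}}+r+2.
$$

**Proof.** Discard contacts with lag greater than $\max(t,r)$, and let $Y$ indicate that $T_i\le t$. Run the following search in rounds $m=1,2,\dots$.

1. Carry out step $m$ of the forward and backward searches.
2. If $a_m+b_m+r>t$, stop.
3. Otherwise scan the contacts of lag at most $r$ from $F_m\cup\{0\}$ to $B_m$. Stop at the first open one. Stop also if $m=n$.

Let $R$ be the last round. The forward search finds at most $R$ open contacts, the backward search at most $R-1$, and Step 3 at most one. Thus $W\le2R$. Since $R>m$ implies $G_m$, Result 2 and comparison of sums with integrals give

$$
E[R]\le1+\sum_{m=1}^{n-1}P(G_m)\le1+\min\left\{n,\ \frac nk,\ \frac{2n}{K^{1/3}}\right\}\le1+\frac{2n}{n_{\rm eff}}.
$$

Hence $\frac12\sqrt{E[W]}\le\sqrt{n/n_{\rm eff}}+1$. It remains to check the condition of Result 1(b) with $\nu=r+1$.

Suppose that the search stops in Step 3. If it finds an open contact $(u,v,d)$, it has read an open route from $0$ to $i$ of lag $T_u+d+D_v\le a_R+r+b_R\le t$. If it stops because $R=n$, it has read a shortest path to $i$, of lag at most $a_n\le t$. In both cases no unread contact is needed.

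Suppose that it stops in Step 2 and that $Y=1$. Take a shortest open path from $0$ to $i$, and let $u$ be its last node in $F_R\cup\{0\}$. If $u=i$, a shortest path to $i$ has been read. Otherwise let $v$ be the first node after $u$ that lies in $B_R$.

Every node $j$ strictly between $u$ and $v$ has $T_j\ge a_R$, $D_j\ge b_R$ and $T_j+D_j=T_i\le t$. Therefore

$$
a_R\le T_j\le t-b_R<a_R+r.
$$

These times are distinct integers, so the segment from $u$ to $v$ has at most $r+1$ contacts. Join it to the shortest paths from $0$ to $u$ and from $v$ to $i$ that the searches have read. The resulting route has lag $T_i\le t$ and at most $r+1$ unread contacts. ∎

When $K$ is proportional to $n$, Result 3 gives $S=O(n^{1/3})$. Moving any risk from $1/4$ to $3/4$ then requires a relative change in the hazards of order at least $n^{-1/3}$, whatever the network.

## 5 Sensitivity in symmetric networks

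Call $\lambda$ *symmetric* if the total hazards $\Lambda_{uv}=\sum_d\lambda_{uvd}$ are finite and $\Lambda_{uv}=\Lambda_{vu}$ for $u,v\in V$. An example is a Reed–Frost epidemic on an undirected weighted network, with a vaccine that scales susceptibility and infectiousness by the same factor. Under symmetry, the final attack rate is much more stable than Result 3 suggests.

**Result 4.** Let $n\ge2$, and let $\lambda$ be symmetric and satisfy (1) with $K>0$. The sensitivity of $n^{-1}\sum_iP(T_i<\infty)$ satisfies

$$
S\le C(\log n)^2\sqrt{n/K}
$$

for an absolute constant $C$.

**Proof.** Give each unordered pair in $V\cup\{0\}$ a unit-rate Poisson process on an interval of length $\Lambda_{uv}$. Join the pair if the process has a point. The component $\mathcal C$ of $0$, with $0$ removed, has the law of the infected set. This is because a search from $0$ examines a pair only when exactly one of its ends has been reached.

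Let $s=|\mathcal C|-1$ and $\delta=K/n$. Let $\mathcal C_1,\mathcal C_2,\dots$ be the other components, and let $\tau_j=\Lambda(\mathcal C\times\mathcal C_j)$. Differentiating one pair at a time gives

$$
S=\frac1nE\Big[\sum_j\tau_j|\mathcal C_j|\Big]. \tag{5}
$$

*Two exponential inequalities.* Fix a nonempty set $A\subseteq V$. Let $B$ be the union of the components meeting $A$, and let $E_A$ be the event $0\notin B$. Given weights $c_{uv}\le\Lambda_{uv}$, mark each point of the pair independently with probability $c_{uv}/\Lambda_{uv}$.

Explore $\mathcal C$ as follows. Take the first unscanned pair, in a fixed order, that has exactly one reached end. Scan its interval up to the first point, if any, and repeat. Let $N$ be the number of marked points found and $Q$ the total marked intensity scanned. Optional stopping gives

$$
E[(1+x)^Ne^{-xQ}]=1\qquad(x>-1).
$$

Alternatively, first reveal all pairs touching $B$. On $E_A$, run the same exploration but skip those pairs. It finds the same points and scans marked intensity $Q-c(\mathcal C\times B)$. Hence

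$$
E\big[(1+y)^Ne^{-y\{Q-c(\mathcal C\times B)\}};\ E_A\big]\le1\qquad(y>0).
$$

For $0<y\le1/2$, combine these two displays by Cauchy–Schwarz in two ways.

- Take $c=\Lambda$ and $x=-y$. Then $N=s$, and $1-y^2\ge e^{-2y^2}$.
- Take $c=K/n^2$ on pairs within $V$, $c=0$ on pairs containing $0$, and $x=-y/(1+y)$. Then $Q\le\delta s$ and $c(\mathcal C\times B)=\delta s|B|/n$.

We obtain

$$
E[\exp(yX/2-y^2\eta);\ E_A]\le1 \tag{6}
$$

both for $(X,\eta)=(\Lambda(\mathcal C\times B),\,s)$ and for $(X,\eta)=(\delta s|B|/n,\,\delta s)$.

*A simultaneous bound.* Let $|A|=j$ and $\ell>0$. For each fixed value of $s$, apply Markov's inequality to (6) with $y=\min\{1/2,\sqrt{j\ell/\eta}\}$. The probability that $s$ takes this value, $E_A$ occurs, and the inequality

$$
X\le4\sqrt{j\ell\eta}+8j\ell \tag{7}
$$

fails is at most $e^{-j\ell}$. Put $\ell=2\log n+\zeta$ with $\zeta\ge0$. Sum over $A$, $s$ and the two choices of $(X,\eta)$. The total failure probability is at most

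$$
2(n+1)\sum_{j\ge1}(ne^{-\ell})^j\le6e^{-\zeta}.
$$

Outside this event, let $A$ contain one node from each of any $j$ components other than $\mathcal C$. The first form of (7) shows that the $j$th largest of the $\tau$'s is at most $4\sqrt{s\ell/j}+8\ell$.

For $s\ge1$, the second form and $|B|\le n$ give $|B|\le12n\sqrt{j\ell/(\delta s)}$. The $j$th largest of the other components therefore has size at most $12n\sqrt{\ell/(\delta sj)}$. By the rearrangement inequality,

$$
\sum_j\tau_j|\mathcal C_j|\le8\ell n+48\,\ell n\,\delta^{-1/2}\sum_{j\le n}\frac1j.
$$

This also holds when $s=0$. Integrating the tail bound in $\zeta$ and using (5) proves the result. ∎

## 6 Inference from a single epidemic

### 6.1 Assumptions

We observe the allocation $Z$ and the infection times up to a fixed final day. We need not observe who infected whom. We condition on the network and covariates, and assume that $Z$ is independent of the exponential thresholds. This is the assumption of no unmeasured confounding.

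The hazards are assumed to have the form

$$
\lambda_e(z_v,z'_u)=\theta^\top w_e(z_v,z'_u),\qquad\theta\in\Theta=[1/L,L]^q,
$$

where the vectors $w_e$ are known and nonnegative. Separate coordinates can represent types of tie, lags, and vaccination statuses of source and recipient. We assume that (1) holds for all $\theta\in\Theta$ and all $(z,z')$.

### 6.2 Estimation

The following procedure uses every individual on every day at risk.

1. For each day $s$ of follow-up and each $v$ with $T_v\ge s$, let $I_{vs}$ indicate that $T_v=s$, and compute the exposure
$$
x_{vs}=\sum_{u:\,T_u<s}w_{(u,v,s-T_u)}(Z_v,Z_u).
$$
The sum includes $u=0$, with $Z_0=0$. Omit zero exposures, and write $|x|$ for the sum of the coordinates of $x$.

2. Define
$$
U(\theta)=\sum_{v,s}\frac{x_{vs}}{|x_{vs}|}\left(I_{vs}-1+e^{-\theta^\top x_{vs}}\right),\qquad
\widehat\Theta=\{\theta\in\Theta:\|U(\theta)\|_2\le\sqrt{n/\alpha}\}.
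$$

3. Let $\theta^-$ and $\theta^+$ be the coordinatewise infimum and supremum of $\widehat\Theta$.

4. For an effect $\psi=\mu^{(1)}-\mu^{(2)}$, report the interval
$$
\left[\mu^{(1)}(\theta^-)-\mu^{(2)}(\theta^+),\ \ \mu^{(1)}(\theta^+)-\mu^{(2)}(\theta^-)\right].
$$

The endpoints can be evaluated by simulation. If $\widehat\Theta$ is empty, the interval is empty.

An outbreak that dies at once cannot give precise estimates, so we measure the information in the data by

$$
J=\sum_{v,s}e^{-L|x_{vs}|}\,\frac{x_{vs}x_{vs}^\top}{|x_{vs}|}.
$$

Call the outbreak *informative*, and denote this event by $\mathcal I$, if the least eigenvalue of $J$ is at least $\gamma n$. This is the usual full-rank condition for a GLM, and it can be checked from the data.

**Result 5.** With probability at least $1-\alpha$, the intervals cover all effects simultaneously. On $\mathcal I$, every interval has length at most

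$$
\frac{4L(r+3)}{\gamma\sqrt{\alpha\,n_{\rm eff}}}.
$$

If $K>0$ and an effect compares final attack rates under hazards that are symmetric for all $\theta$, its interval has length at most $C'L(\log n)^2/(\gamma\sqrt{\alpha K})$ on $\mathcal I$, where $C'$ is absolute.

**Proof.** The contacts that act on day $s$ play no part in the earlier history. Given that history and $Z$, the $I_{vs}$ are therefore independent Bernoulli variables with means $1-e^{-\theta^\top x_{vs}}$. At the true parameter, the summands of $U$ have mean zero and are uncorrelated. Consequently

$$
E\|U(\theta)\|_2^2\le E\Big[\sum_{v,s}I_{vs}\Big]\le n.
$$

Markov's inequality gives $P(\theta\in\widehat\Theta)\ge1-\alpha$. Every risk is increasing in each coordinate of $\theta$, so simultaneous coverage follows.

For $\theta,\theta'\in\Theta$, the mean value theorem gives

$$
(\theta-\theta')^\top\{U(\theta')-U(\theta)\}\ge(\theta-\theta')^\top J(\theta-\theta').
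$$

On $\mathcal I$, the diameter of $\widehat\Theta$, and hence $\|\theta^+-\theta^-\|_\infty$, is thus at most $2/(\gamma\sqrt{\alpha n})$. The hazards at $\theta^-$ and $\theta^+$ satisfy the premise of (2) with $\varepsilon=2L/(\gamma\sqrt{\alpha n})$. Each interval therefore has length at most $2\varepsilon\sup S$.

Result 3 gives $S\le(r+3)\sqrt{n/n_{\rm eff}}$, which proves the first length bound. Result 4 gives the second. ∎

Because coverage is simultaneous, a policy may be chosen after seeing the data. On $\mathcal I$ and the coverage event, minimizing the fitted attack rate over any class of policies, at any point of $\widehat\Theta$, incurs regret $O(n_{\rm eff}^{-1/2})$.

### 6.3 The effective sample size

Fix $L\ge2$, $r\ge1$ and $0<\gamma\le e^{-26L}/125$. Say that accuracy $\rho$ is *attainable* if, for every study satisfying Section 6.1 and every effect $\psi$, some estimator satisfies

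$$
\sup_{\theta\in\Theta}P_\theta\big(|\widehat\psi-\psi(\theta)|>\rho,\ \mathcal I\big)\le1/10.
$$

Only errors on informative outbreaks count against the estimator. Let $\rho^*(n,k,K)$ be the infimum of attainable accuracies.

**Result 6.** There are positive constants $c_0,c,C$, depending only on $L,r,\gamma$, such that for all sufficiently large $n$ and all $k,K\le c_0n$,

$$
\frac{c}{\sqrt{1+k+\min(K^{1/2},n^{1/3})}}\ \le\ \rho^*(n,k,K)\ \le\ \frac{C}{\sqrt{1+k+K^{1/3}}}.
$$

In particular:

(a) $\rho^*\to0$ if and only if $k+K\to\infty$.

(b) If $K$ is bounded, then $\rho^*\asymp(1+k)^{-1/2}$.

(c) If $K/n$ is a constant in $(0,c_0]$, then $\rho^*\asymp(k+n^{1/3})^{-1/2}$. This lower bound already holds for the overall effect on the final attack rate.

**Proof.** The upper bound follows from Result 5 with $\alpha=1/10$. We reduce the lower bound to a property of a network, and then construct two networks with that property.

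*Reduction.* Take $\theta$ to be scalar. Suppose that the vaccine is known to halve every hazard to its recipient, and that nobody is vaccinated in the observed epidemic. The weights below are those for vaccinated recipients. Let $\bar\mu(\theta)$ be the expected attack rate by day $t$ under universal vaccination, and let follow-up end on day $t$. The overall effect is

$$
\psi(\theta)=\bar\mu(\theta)-\bar\mu(2\theta).
$$

Both networks contain a superspreader $H$, whose lag-one contact to each other person has weight at least $10$. In both, every observed exposure of a person other than $H$ is at most $26$. We will find $\varepsilon\in[n^{-1/2},1/4]$ such that, under universal vaccination,

$$
\bar\mu(1-\varepsilon)\le0.2,\qquad P_{1+\varepsilon}(T_H\le t-1)\ge0.9. \tag{8}
$$

We claim that (8) implies $\rho^*\ge1/(16\varepsilon\sqrt n)$.

The contacts leaving $H$ are independent of $T_H$, so $\bar\mu(1+\varepsilon)\ge0.89$. Since $2(1-\varepsilon)\ge1+\varepsilon$, we also have $\bar\mu(2\theta)\in[0.89,1]$ throughout $[1-\varepsilon,1+\varepsilon]$. Thus $\psi$ increases by more than $1/2$ across this interval.

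Divide the interval into $N=\lceil3\varepsilon\sqrt n\rceil$ parts, each of logarithmic length at most $n^{-1/2}$. One part has endpoints $\theta,\theta'$ with $|\psi(\theta)-\psi(\theta')|\ge1/(2N)$. By (3), the laws of the data at these two values are within total variation $1/2$.

We next check that the outbreak is usually informative. At either value, with probability at least $0.9-o(1)$, at least $n/2$ people other than $H$ become cases during follow-up. Their cumulative hazard $\sum_{v\ne H,\,s}\theta x_{vs}$ is predictable in time. The expected number of cases occurring while it is at most $n/100$ is therefore at most $n/100$.

By Markov's inequality, the probability of $n/2$ such cases with total hazard at most $n/100$ is at most $0.02$. If the total hazard exceeds $n/100$, then $J\ge e^{-26L}n/125$. Hence $P_\theta(\mathcal I)\ge0.85$ for large $n$.

If $\rho<1/(4N)$, no estimate is within $\rho$ of both $\psi(\theta)$ and $\psi(\theta')$. The two probabilities of error on $\mathcal I$ then sum to at least $0.85-0.5$, so one exceeds $1/10$. Since $N\le4\varepsilon\sqrt n$, the claim follows.

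*First network: homogeneous mixing with one superspreader.* Put

$$
h=\max(Lk,n^{1/3}),\qquad\varepsilon=64\sqrt{h/n},\qquad t=n+1.
$$

All lags equal one, so $\bar\mu$ is the final attack rate. For $u,v\in V\setminus\{H\}$, take

$$
w_{0v}=w_{0H}=\frac hn,\qquad w_{uv}=\frac1n,\qquad w_{uH}=\frac1{\sqrt{hn}},\qquad w_{Hv}=10.
$$

For small $c_0$ and large $n$, assumption (1) holds and $\varepsilon\le1/4$.

At $\theta=1-\varepsilon$, the expected number of open paths from $0$ that avoid $H$ is at most $h\sum_{j\ge0}\theta^j=\sqrt{hn}/64$. Thus $P(T_H<\infty)\le h/n+1/64$, and $\bar\mu(1-\varepsilon)\le h/n+1/32\le0.2$.

At $\theta=1+\varepsilon$, explore the epidemic without $H$ by processing one case at a time. Let $A_j$ be the number of cases found but not yet processed after $j$ steps. Stop when $A_j=0$ or at least $\varepsilon n/4$ cases have been found. Before that time, each step finds a binomial number of new cases, with mean at least

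$$
(n-1-\varepsilon n/4)(1-e^{-\theta/n})\ge1+\varepsilon/2
$$

for large $n$. With $a=\varepsilon/4$ we have $(1+2a)(1-e^{-a})\ge a$, so the stopped process $e^{-aA_j}$ is a supermartingale.

The initial count $A_0$ is binomial with mean at least $h/2$. The probability of extinction before $\varepsilon n/4$ cases is therefore at most

$$
E[e^{-aA_0}]\le e^{-\varepsilon h/16}\le e^{-4},
$$

where we used $h\ge n^{1/3}$. Given at least $\varepsilon n/4$ cases, $H$ escapes with probability at most $e^{-16}$. This proves (8), and gives $\rho^*\ge c(k+n^{1/3})^{-1/2}$.

That bound suffices if $k\ge n^{1/3}$ or $K^{1/2}\ge n^{1/3}$. Assume from now on that neither holds.

*Second network: a long chain.* Put

$$
\ell=\left\lfloor\frac n{100L(1+k+\sqrt K)}\right\rfloor,\qquad\varepsilon=\frac{64}{\sqrt\ell}.
$$

Here $\ell\to\infty$. Form a chain $0\to1\to\cdots\to\ell=H$ with weight one at every lag. At lag one, add weight $10$ from $H$ to everyone else. Add also *background* weights $Lk/n$ from $0$ to everyone and $LK/n^2$ between all pairs of individuals. Hazards add, so the three kinds of contact may be generated independently.

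The time $\Gamma$ needed to traverse the chain is a sum of $\ell$ independent geometric variables. Its mean is $\ell g(\theta)$ and its variance is $-\ell g'(\theta)$, where $g(\theta)=1/(1-e^{-\theta})$. On $[3/4,5/4]$ we have $1/2\le-g'\le2$. Take $t=\lceil\ell g(1)\rceil+1$. Chebyshev's inequality gives

$$
P_{1+\varepsilon}(\Gamma>t-1)\le0.01,\qquad P_{1-\varepsilon}(\Gamma\le t)\le0.01.
$$

Since $T_H\le\Gamma$, the second half of (8) holds.

At $\theta=1-\varepsilon$, let $\mathcal S$ consist of the individuals in the chain and all those reachable from the chain or from $0$ by background contacts. Because $LK/n\le1/2$, counting paths gives $E|\mathcal S|\le2(\ell+Lk)$.

Consider background paths that start at $0$ or in the chain, end in the chain, and otherwise avoid it. Their expected number is at most

$$
\frac{\ell Lk}n+2(\ell+Lk)\frac{\ell LK}{n^2}\le0.03.
$$

If there is no such path, then $T_H=\Gamma$. If $T_H>t$, all cases up to day $t$ lie in $\mathcal S$. Hence

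$$
\bar\mu(1-\varepsilon)\le0.04+2(\ell+Lk)/n\le0.2.
$$

This proves (8), and gives $\rho^*\ge c(1+k+\sqrt K)^{-1/2}$. ∎

Inequality (3) holds under every allocation, so the two parameter values in this proof are hard to distinguish in a randomized trial as well. The first network also shows that the order $n^{1/3}$ in Result 3 cannot be improved.

### 6.4 Relaxing some assumptions

*The parametric model.* Results 3 and 4 do not use it. When $K$ is proportional to $n$, any method that estimates the hazards with uniform relative error $o(n^{-1/3})$ estimates every effect consistently.

*Heterogeneity and immunity.* Result 3 extends to random infectious periods or frailties by conditioning on them, provided that (1) holds conditionally. Completely immune individuals can be deleted. If $n'$ people remain, then $k$ and $K$ become $kn'/n$ and $K(n'/n)^2$, and the bound in Result 3 does not increase.

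*Casual contacts.* Well-mixed ties can take their place. Suppose that the network contains a regular graph of degree $b$ on $V$ whose nontrivial eigenvalues have modulus at most $\sigma b$. Suppose that each of its ties carries hazard at least $K/(nb)$ in each direction within $r$ days.

By the expander mixing lemma (Alon and Chung, 1988), two sets of size $m$ are joined by at least $bm^2/n-\sigma bm$ ordered adjacent pairs. For $m\ge2\sigma n$, inequality (4) therefore applies with $\Delta=K/n$ and $\Phi=Km^2/(2n^2)$. This gives $E[R]\le1+2\sigma n+3n/K^{1/3}$. Result 3 and the first length bound in Result 5 then hold, without (1), for

$$
n_{\rm eff}=\max\{1,\ 0.4\min(1/\sigma,K^{1/3})\}.
$$

## 7 Discussion

One epidemic supports inference about herd protection on an arbitrary network, including at the threshold. Its effective sample size for that purpose can be far smaller than its effective sample size for transmission parameters. An outbreak can determine the only unknown parameter to within $n^{-1/2}$ and still leave an overall effect undetermined. Importations and casual contacts prevent this, and under symmetric transmission casual contacts nearly restore the parametric rate for final attack rates.

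These conclusions require a correctly specified transmission model and no unmeasured confounding. The intervals are conservative. Their length also depends on $J$, which can be nearly singular, for example when everyone in a dense network meets vaccinated and unvaccinated cases in similar proportions. Coverage is unaffected in that situation.

Two questions remain unresolved. When $k$ is small and $1\ll K\ll n$, we locate the effective sample size only between $K^{1/3}$ and $\min(K^{1/2},n^{1/3})$. Also, our proof of inconsistency for bounded $k+K$ uses risk by a fixed day. We have not determined whether final attack rates on general directed networks can be estimated consistently in that case.
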